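\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\UH}{\mathbb H}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Zn}{\mathcal Z_{\scriptscriptstyle\forall}}
\newcommand{\Sg}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[On generalized embeddability]{On generalized embeddability in closed semigroups of holomorphic self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

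\begin{abstract}
Contreras, D\'iaz-Madrigal and Gumenyuk proved that if the identity is not isolated in the centralizer of a non-elliptic self-map $\varphi$ of the unit disc, then $\varphi$ is univalent and commutes with a non-trivial continuous one-parameter semigroup. We show that such a semigroup exists in every closed semigroup of holomorphic self-maps in which the identity is not isolated, on any bounded domain of $\C^m$ and, more generally, on any domain in a taut manifold. Both conclusions of their theorem extend to all non-constant self-maps of all Riemann surfaces, with exactly one exception, the involution $1/z$ of the punctured plane. In the disc, we also obtain a sharp quantitative form of the univalence assertion, which requires only one commuting map.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in holomorphic iteration is when discrete dynamics gives rise to dynamics in continuous time. For a holomorphic self-map $\varphi\in\Hol(M)$ of a complex manifold $M$, a natural place to look for the latter is the centralizer
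$$
\Zn(\varphi):=\{\psi\in\Hol(M):\psi\circ\varphi=\varphi\circ\psi\},
$$
which is a closed subsemigroup of $\Hol(M)$ in the compact-open topology.

Contreras, D\'iaz-Madrigal and Gumenyuk \cite[Theorem~1.1]{CDG} proved the following for the unit disc~$\D$: \emph{if $\varphi\in\Hol(\D)$ is non-elliptic and $\id_\D$ is not isolated in $\Zn(\varphi)$, then $\varphi$ is univalent and $\Zn(\varphi)$ contains a non-trivial continuous one-parameter semigroup.} They regard this property as a generalized embeddability of $\varphi$. Special cases had appeared in \cite{CDG0,CDG1}, and Mino \cite{Mino} has since obtained the semigroup for elliptic self-maps that are assumed to be univalent. These proofs linearize $\varphi$ together with the maps commuting with it, and they depend on the dynamical type of $\varphi$.

Our main result shows that the existence of the semigroup requires neither the map $\varphi$ nor dimension one.

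\begin{theorem}\label{T1}
Let $M$ be a domain in a taut complex manifold; for instance, any bounded domain in $\C^m$ or any complete hyperbolic manifold. Let $\Sg\ni\id_M$ be a closed subsemigroup of $\Hol(M)$. If $\id_M$ is not isolated in $\Sg$, then $\Sg$ contains a non-trivial continuous one-parameter semigroup $(\phi_t)$.

More precisely, every sequence in $\Sg\setminus\{\id_M\}$ tending to $\id_M$ has a subsequence $(\psi_n)$ such that, for suitable $\varepsilon_n\to0^+$, the limits
$$
\phi_t=\lim_{n\to\infty}\psi_n^{\circ\lfloor t/\varepsilon_n\rfloor},\qquad t\ge0,
$$
exist and form such a semigroup.
\end{theorem}

No convexity, pseudoconvexity or boundary regularity of $M$ is assumed. The theorem applies to the centralizer of any self-map, or of any family of self-maps, of~$M$. In dimension one it leads to a complete answer for centralizers.

\begin{theorem}\label{T2}
Let $X$ be any Riemann surface and let $\varphi\in\Hol(X)$ be non-constant. If $\id_X$ is not isolated in $\Zn(\varphi)$, then $\varphi$ is univalent. Moreover, $\Zn(\varphi)$ then contains a non-trivial continuous one-parameter semigroup, unless $\varphi$ is conformally conjugate to the self-map $z\mapsto1/z$ of $\C^*:=\C\setminus\{0\}$. This exception does occur.
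\end{theorem}

It is natural to ask how close to the identity a map commuting with a \emph{non-univalent} self-map of $\D$ can be. Let $\rho$ be the hyperbolic distance of curvature $-1$, and write $d_f(z):=\rho(z,f(z))$. For $\delta>0$ set
$$
\Lambda(\delta):=\log\Big(1+\frac{\sinh x}{x}\Big),\qquad\text{where } x:=\frac{\pi}{\sinh(\delta/2)}.
$$
Then $\Lambda>\log2$, and $\Lambda(\delta)\sim2\pi/\delta$ as $\delta\to0^+$.

\begin{theorem}\label{T3}
Let $\varphi\in\Hol(\D)$ be non-elliptic and let $\psi\in\Zn(\varphi)\setminus\{\id_\D\}$. Then $\varphi$ is injective on the open set
$$
W:=\big\{z\in\D:\ d_\psi(z)<\log2,\ \ d_\varphi(z)<\Lambda\big(d_\psi(z)\big)\big\}.
$$
Both bounds are sharp. For every $\delta\in(0,\log 2)$ there are such $\varphi,\psi$ and a critical point $z$ of $\varphi$ with $d_\psi(z)=\delta$ and $d_\varphi(z)=\Lambda(\delta)$. There are also such $\varphi,\psi$ and a critical point $z$ of $\varphi$ with $d_\psi(z)=d_\varphi(z)=\log2$.
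\end{theorem}

As $\psi\to\id_\D$, the set $W$ eventually contains any given compact subset of $\D$. Thus the univalence assertion of \cite{CDG} is a limiting case. For parabolic $\varphi$ and $\psi=\varphi$, Theorem~\ref{T3} reduces to the univalence statement in \cite[Theorem~5.1]{CDP}, since $\log2$ corresponds to the pseudo-hyperbolic distance $1/3$.

The proof of Theorem~\ref{T1} has three steps. First, we extract a non-zero vector field from the maps tending to the identity. Here we adapt H.~Cartan's argument for automorphism groups of bounded domains, see \cite[Chapter~9]{Nar}; in the disc, difference quotients are also used in \cite[Section~4.1]{CDG}. The second step is a product formula in the spirit of Reich and Shoikhet \cite{RS} and of Arosio and Bracci \cite{AB}, who treat convex domains and complete hyperbolic manifolds, respectively, with the limiting vector field given in advance. The third step shows that the flow exists for all positive times. As $M$ need not be complete, we use a differential inequality for a Jacobian.

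Section~\ref{S2} collects the background. The three steps are carried out in Section~\ref{S3}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}. In Section~\ref{S6} we discuss the hypotheses. In particular, we do not know whether Theorem~\ref{T1} holds on every Kobayashi hyperbolic manifold, but we prove that it does when $\Sg$ is commutative.

\section{Preliminaries and auxiliary results}\label{S2}

\subsection{Hyperbolic and taut manifolds}\label{S21}
All manifolds are connected. We refer to \cite{Abate1,Kob} for the facts in this subsection.

Holomorphic self-maps of $M$ do not increase the Kobayashi pseudodistance $k=k_M$. On each compact subset of a chart, $k(x,y)\le C|x-y|$ for some constant $C$. The manifold is \textsl{hyperbolic} if $k$ is a distance, and then $k$ induces the topology of $M$.

A manifold $N$ is \textsl{taut} if every sequence in $\Hol(\D,N)$ has a subsequence that is convergent or compactly divergent. The same then holds in $\Hol(M,N)$ for every manifold $M$. By the Identity Principle, a sequence in $\Hol(M,N)$ that converges on a non-empty open set therefore converges in $\Hol(M,N)$. Complete hyperbolic manifolds, such as balls and hyperbolic Riemann surfaces, are taut. Every domain in a taut manifold is hyperbolic.

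We use Hurwitz's Theorem in the following form: if holomorphic maps $f_n$ converge to $f$ uniformly near $x$, and $f$ is locally biholomorphic at $x$, then $f_n$ takes the value $f(x)$ for all large $n$.

\subsection{Continuous one-parameter semigroups}\label{S22}
Let $G$ be a holomorphic vector field on $M$ and $\phi_t$ its local flow in real time. Denote by $T(x)\in(0,+\infty]$ the forward lifetime of the trajectory of $x$. If $T(x)<+\infty$, then $\phi_t(x)$ has no limit in $M$ as $t\to T(x)^-$. The set $U_t:=\{x:T(x)>t\}$ is open, and $\phi_t:U_t\to M$ is injective and locally biholomorphic.

If $T\equiv+\infty$, then $G$ is called an \textsl{infinitesimal generator}, and $(\phi_t)_{t\ge0}$ is a continuous one-parameter semigroup, non-trivial if and only if $G\not\equiv0$. Every continuous one-parameter semigroup arises in this way \cite{Abate92}.

An infinitesimal generator $G\not\equiv0$ in $\D$ has at most one zero, and it has a \emph{univalent} Koenigs function $H:\D\to\C$. This function satisfies $H'=1/G$ if $G$ has no zero, and $H'/H=\mu/G$ with a constant $\mu\ne0$ otherwise. See \cite[Theorems~10.1.4 and~10.1.10]{BCD}.

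\subsection{Holomorphic models}\label{S23}
This subsection is needed only for Theorem~\ref{T3}. Let $\psi\in\Hol(\D)$ be non-elliptic, i.e.\ without fixed points in $\D$, and let $\UH$ be the upper half-plane. The canonical model of $\psi$ (see \cite{Cowen1} and \cite[Theorem~4.6.8]{Abate2}) consists of a base space $S_\psi$ and a Koenigs function $h\in\Hol(\D,S_\psi)$ with $h\circ\psi=h+1$. The base space is a horizontal strip if $\psi$ is hyperbolic, $\C$ if $\psi$ is parabolic of zero hyperbolic step, and $\pm\UH$ if $\psi$ is parabolic of positive hyperbolic step. We need the following facts, all collected in \cite[Sections~2 and~3]{CDG}.
\begin{itemize}
\item[(M1)] The function $h$ is injective on a $\psi$-invariant domain which every orbit of $\psi$ eventually enters.
\item[(M2)] For each $\varphi\in\Zn(\psi)$ there is $g\in\Hol(S_\psi)$ with $g\circ h=h\circ\varphi$ and $g(w+1)=g(w)+1$; see \cite[Lemma~4.16 and Remark~4.18]{CDG2}.
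\item[(M3)] If $S_\psi$ is a strip or $\C$, then for each $\varphi\in\Zn(\psi)$ the function $h\circ\varphi-h$ is constant; see \cite{Cowen2} and \cite[Theorem~4.1]{CDG1}.
\end{itemize}

\section{Sequences tending to the identity}\label{S3}

Let $\psi_n\to\id_M$ and $\varepsilon_n\to0^+$, and let $G$ be a holomorphic vector field. We write
\begin{equation}\label{Eq:lim}
(\psi_n-\id)/\varepsilon_n\longrightarrow G
\end{equation}
if this holds locally uniformly in every chart. By Taylor's formula, when $\psi_n-\id=O(\varepsilon_n)$, the limits taken in different charts transform as a vector field.

\begin{lemma}\label{L1}
Let $M$ be hyperbolic and let $\psi_n\in\Hol(M)\setminus\{\id_M\}$ tend to $\id_M$. Then, along a subsequence, \eqref{Eq:lim} holds for some $\varepsilon_n\to0^+$ and some $G\not\equiv0$.
\end{lemma}

\begin{proof}
Fix a closed ball $K_0$ in a chart and, for large $n$, put $\varepsilon_n:=\max_{K_0}|\psi_n-\id|$. Then $\varepsilon_n\to0$, and $\varepsilon_n>0$ by the Identity Principle. Let $A$ be the set of points having a neighbourhood on which $\psi_n-\id=O(\varepsilon_n)$ uniformly. This condition does not depend on the chart, and $A$ is open and non-empty. It suffices to show that $A$ is closed. Indeed, then $A=M$, and Montel's Theorem with a diagonal argument gives \eqref{Eq:lim}, where $\max_{K_0}|G|=1$.

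Let $x\in\overline A$ and take a chart centred at $x$. Choose $r>0$ so that the ball $\{y:k(x,y)<2r\}$ is relatively compact in the chart. Denote by $B_R$ the Euclidean ball of radius $R$ about $x$. After rescaling the chart, $k(x,\cdot)<r$ on $\overline{B_3}$. Fix $C$ with $k(y,y')\le C|y-y'|$ on $\overline{B_3}$, and a closed ball $K\subset A\cap B_1$. Set
$$
a_n:=\max_{\overline{B_1}}|\psi_n-\id|,\qquad b_n:=\max_K|\psi_n-\id|=O(\varepsilon_n).
$$
We claim that $a_n=O(b_n)$, which gives $x\in A$.

Otherwise $b_n/a_n\to0$ along a subsequence. Put $N_n:=\lfloor r/(Ca_n)\rfloor$. We have $k(y,\psi_n^{\circ j}(y))\le j\,k(y,\psi_n(y))$ for all $y$ and $j$. Hence, for large $n$ and $0\le j\le N_n$,
\begin{align*}
k\big(x,\psi_n^{\circ j}(y)\big)&\le k\big(x,\psi_n^{\circ j}(x)\big)+k(x,y)<2r &&\text{if } y\in B_3,\\
k\big(y,\psi_n^{\circ j}(y)\big)&\le N_nCb_n\le rb_n/a_n &&\text{if } y\in K.
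\end{align*}
So for any choice of $j_n\le N_n$, the maps $\psi_n^{\circ j_n}$ are uniformly bounded on $B_3$ in our chart and tend to the identity on $K$. By Vitali's Theorem they tend to the identity locally uniformly in $B_3$. In particular,
$$
\theta_n:=\max_{j\le N_n}\,\sup_{B_2}\big\|D\psi_n^{\circ j}-I\big\|\longrightarrow0.
$$
Choose $y_n\in\overline{B_1}$ such that $v_n:=\psi_n(y_n)-y_n$ has norm $a_n$. Integrating $D\psi_n^{\circ j}$ along the segment from $y_n$ to $\psi_n(y_n)$, we get
$$
\big|\psi_n^{\circ(j+1)}(y_n)-\psi_n^{\circ j}(y_n)-v_n\big|\le\theta_na_n,\qquad 0\le j<N_n.
$$
Summing over $j$ yields $|\psi_n^{\circ N_n}(y_n)-y_n|\ge(1-\theta_n)N_na_n\to r/C$. This contradicts the uniform convergence $\psi_n^{\circ N_n}\to\id$ on $\overline{B_1}$.
\end{proof}

\begin{lemma}\label{L2}
Let $M$ be hyperbolic and suppose that $(\psi_n)\subset\Hol(M)$ satisfies~\eqref{Eq:lim}. If $j_n\ge0$ are integers with $j_n\varepsilon_n\to t$, then $\psi_n^{\circ j_n}\to\phi_t$ locally uniformly in $U_t$.
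\end{lemma}

\begin{proof}
Let $K\subset U_t$ be compact. Then $K\subset U_{t'}$ for some $t'>t$, and the set $L:=\{\phi_s(x):x\in K,\ 0\le s\le t'\}$ is compact. In charts, $\phi_\varepsilon-\id=\varepsilon G+O(\varepsilon^2)$. So \eqref{Eq:lim} gives
$$
k\big(\psi_n(y),\phi_{\varepsilon_n}(y)\big)\le\theta_n\varepsilon_n\quad\text{for all } y\in L,\qquad\text{where }\theta_n\to0.
$$
For $x\in K$ and $j\varepsilon_n\le t'$, put $e_j:=k(\psi_n^{\circ j}(x),\phi_{j\varepsilon_n}(x))$. Inserting the point $\psi_n(\phi_{j\varepsilon_n}(x))$ and using that $\psi_n$ does not increase $k$, we obtain $e_{j+1}\le e_j+\theta_n\varepsilon_n$. Hence $e_{j_n}\le t'\theta_n$ for large $n$. Finally, $\phi_{j_n\varepsilon_n}\to\phi_t$ uniformly on $K$.
\end{proof}

\begin{proposition}\label{P}
Let $M$ be a domain in a taut manifold $N$, and suppose that $(\psi_n)\subset\Hol(M)$ satisfies \eqref{Eq:lim}. Then $G$ is an infinitesimal generator on $M$.
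\end{proposition}

\begin{proof}
Suppose that $t_0:=T(p)<+\infty$ for some $p\in M$. For small $s>0$ the point $p_s:=\phi_{-s}(p)$ has lifetime $t_0+s$, so it belongs to $U_{t_0}$. By Lemma~\ref{L2}, the maps
$$
f_n:=\psi_n^{\circ\lfloor t_0/\varepsilon_n\rfloor}
$$
converge to $\phi_{t_0}$ on the non-empty open set $U_{t_0}$. Since $N$ is taut, they converge on all of $M$ to some $F\in\Hol(M,N)$. Now
$$
F(p)=\lim_{s\to0^+}F(p_s)=\lim_{s\to0^+}\phi_{t_0-s}(p),
$$
and therefore $F(p)\notin M$.

Choose a chart $O$ of $N$ about $F(p)$, and a coordinate ball $V\Subset M$ about $p$ with $F(\overline V)\subset O$. Then $f_n(V)\subset O\cap M$ for large $n$. In these coordinates let $J:=\det DF$ and $V':=\{x\in V:J(x)\ne0\}$. By Hurwitz's Theorem, $F(V')\subset M$. On the other hand, $F=\phi_{t_0}$ near $p_s$. Thus
\begin{equation}\label{Eq:J}
J(p)=0,\qquad J(p_s)\ne0\quad\text{for all small } s>0.
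\end{equation}
In particular, $V'$ is connected and dense in $V$.

The identity $DF\cdot G=G\circ F$ holds near $p_s$, and hence throughout $V'$. So near each point of $V'$ we have $F\circ\phi_\sigma=\phi_\sigma\circ F$ for small $|\sigma|$. Taking Jacobians and differentiating at $\sigma=0$, we find
\begin{equation}\label{Eq:div}
dJ(G)=\big((\dv G)\circ F-\dv G\big)\,J\qquad\text{in } V'.
\end{equation}
Here the first divergence is computed in the chart $O$ and the second in $V$.

We claim that $(\dv G)\circ F$ is bounded near $p$. The functions $(\dv G)\circ f_n$ are holomorphic in the whole of $V$, and they converge to $(\dv G)\circ F$ locally uniformly in $V'$. Take a complex line through $p$ on which $J\not\equiv0$ as the last coordinate axis. Then there is a polydisc $\Delta'\times\Delta\Subset V$ centred at $p$, with $\Delta$ one-dimensional, such that $\overline{\Delta'}\times\partial\Delta\subset V'$. By the Maximum Principle in the last variable, the functions $(\dv G)\circ f_n$ are uniformly bounded on $\Delta'\times\Delta$. This proves the claim.

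By \eqref{Eq:div} and the density of $V'$, we get $|dJ(G)|\le C|J|$ in a neighbourhood of $p$. Hence $u(s):=J(p_s)$ satisfies $|u'|\le C|u|$ for small $s\ge0$, and $u(0)=0$. Gronwall's Lemma gives $u\equiv0$, contrary to \eqref{Eq:J}.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S4}

\subsection{Proof of Theorem~\ref{T1}}
By Lemma~\ref{L1}, a subsequence $(\psi_n)$ of the given sequence satisfies \eqref{Eq:lim} with $G\not\equiv0$. By Proposition~\ref{P}, $G$ generates a non-trivial continuous one-parameter semigroup $(\phi_t)$. By Lemma~\ref{L2}, $\psi_n^{\circ\lfloor t/\varepsilon_n\rfloor}\to\phi_t$ on $U_t=M$. Since $\Sg$ is a closed semigroup, $\phi_t\in\Sg$ for all $t\ge0$.\qed

\subsection{Theorem~\ref{T2}: the hyperbolic case}
Let $X=\D/\Gamma$, where $\Gamma$ is the group of deck transformations. By Theorem~\ref{T1}, $\Zn(\varphi)$ contains a non-trivial continuous one-parameter semigroup. Its generator $G$ satisfies $d\varphi(G)=G\circ\varphi$. It remains to prove that $\varphi$ is injective.

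Lift $G$ to a vector field $\widetilde G$ on $\D$, and $\varphi$ to $\Phi\in\Hol(\D)$. Trajectories lift, so $\widetilde G$ is an infinitesimal generator. Let $H$ be its univalent Koenigs function. We have
\begin{equation}\label{Eq:inv}
\widetilde G\circ f=f'\,\widetilde G\qquad\text{for all } f\in\Gamma\cup\{\Phi\}.
\end{equation}

Suppose that $\widetilde G$ has a zero. It is unique, so by \eqref{Eq:inv} it is fixed by $\Gamma$. Hence $\Gamma$ is trivial and $\Phi=\varphi$. By \eqref{Eq:inv} again, the non-constant functions $H\circ\varphi$ and $H$ have the same logarithmic derivative. So $H\circ\varphi=cH$ with $c\ne0$, and $\varphi$ is injective.

Suppose that $\widetilde G$ has no zero. Then \eqref{Eq:inv} gives $H\circ f=H+c_f$ with constants $c_f$. If $\Phi(a)=\gamma(\Phi(b))$ for some $a,b\in\D$ and $\gamma\in\Gamma$, then $H(a)=H(b)+c_\gamma=H(\gamma(b))$. Hence $a=\gamma(b)$, which shows that $\varphi$ is injective.\qed

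\subsection{Theorem~\ref{T2}: the non-hyperbolic case}
The next lemma uses the classical method by which centralizers of entire functions are shown to be countable, cf.\ \cite{Baker62,OS}.

\begin{lemma}\label{L3}
Let $X$ be $\C$ or the Riemann sphere, and let $\varphi\in\Hol(X)$ be neither constant nor injective. Then $\id_X$ is isolated in $\Zn(\varphi)$.
\end{lemma}

\begin{proof}
The map $\varphi$ has a repelling periodic point; see \cite{Milnor} for rational maps and \cite{Baker68} for transcendental ones. Replacing $\varphi$ by an iterate, we may assume that it has a fixed point $p$ with multiplier $\lambda$, $|\lambda|>1$. Let $L:\C\to X$ be the Poincar\'e function. It is locally biholomorphic at $0$, and $L(0)=p$, $L(\lambda w)=\varphi(L(w))$. If $L$ were injective, then $L$, and hence $\varphi$, would be a M\"obius map. So $L(a)=L(b)$ for some $a\ne b$.

Suppose that $\psi_n\in\Zn(\varphi)\setminus\{\id_X\}$ tend to $\id_X$. The points $\psi_n(p)$ are fixed by $\varphi$ and tend to $p$, so they equal $p$ for large $n$. The germ $L^{-1}\circ\psi_n\circ L$ commutes with $w\mapsto\lambda w$ and is therefore linear. Thus $\psi_n(L(w))=L(c_nw)$ on $\C$, where $c_n\ne1$ and $c_n\to1$. It follows that $L(ca)=L(cb)$ for $c=c_n$, and hence for all $c\in\C$. Taking $c\ne0$ small contradicts the injectivity of $L$ near~$0$.
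\end{proof}

Now let $\psi_n\in\Zn(\varphi)\setminus\{\id_X\}$ tend to $\id_X$.

\smallskip\noindent\textsc{Case 1:} $X$ is $\C$ or the sphere. By Lemma~\ref{L3}, $\varphi$ is an automorphism. It is conjugate to $w\mapsto\lambda w$ or to $w\mapsto w+1$, so it commutes with a one-parameter group of rotations or of translations.

\smallskip\noindent\textsc{Case 2:} $X$ is a torus $\C/\Omega$. Every holomorphic self-map has the form $z\mapsto az+b$ with $a$ in the discrete set $\{a:a\Omega\subset\Omega\}$. So for large $n$, $\psi_n$ is the translation by some $\eta_n\ne0$, with $\eta_n\to0$. If $\varphi(z)=az+b$, commutation gives $(a-1)\eta_n\in\Omega$, whence $a=1$. Thus $\varphi$ is a translation and commutes with all translations.

\smallskip\noindent\textsc{Case 3:} $X=\C^*$. Lift $\varphi$ by the exponential map to an entire function $\Phi$. For large $n$, lift $\psi_n$ to entire functions $\Psi_n\to\id_\C$ with $\Psi_n(w+2\pi i)=\Psi_n(w)+2\pi i$. The functions $\Phi\circ\Psi_n-\Psi_n\circ\Phi$ are constants in $2\pi i\mathbb Z$ tending to $0$, so they eventually vanish. By Lemma~\ref{L3}, $\Phi(w)=dw+b$. Thus $\varphi(z)=e^bz^d$, and $d$ is a non-zero integer.

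If $|d|\ge2$, expansion at the fixed point of $\Phi$ shows that $\Psi_n$ is affine and fixes that point. Since $\Psi_n$ commutes with $w\mapsto w+2\pi i$, it is the identity, a contradiction. So $d=\pm1$ and $\varphi$ is injective. If $d=1$, then $\varphi$ commutes with all rotations. If $d=-1$, it is conjugate to $1/z$. The following example completes the proof.\qed

\begin{example}\label{E1}
The self-maps $z\mapsto z\exp\big(\varepsilon(z-1/z)\big)$ of $\C^*$ commute with $1/z$ and tend to the identity as $\varepsilon\to0$. However, the elements of a continuous one-parameter semigroup on $\C^*$ are injective and homotopic to the identity, so they have the form $z\mapsto az$. Such a map commutes with $1/z$ only if $a=\pm1$. Hence $\Zn(1/z)$ contains no non-trivial continuous one-parameter semigroup.
\end{example}

\section{Proof of Theorem~\ref{T3}}\label{S5}

We will use the standard formulas
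$$
\sinh^2\frac{\rho_\UH(a,b)}2=\frac{|a-b|^2}{4\Im a\,\Im b},\qquad
\sinh^2\frac{\rho_\D(a,b)}2=\frac{|a-b|^2}{(1-|a|^2)(1-|b|^2)},
$$
and the inequality $\rho_\UH(a,b)\ge\log(\Im b/\Im a)$. For parabolic maps, the first lemma is contained in \cite[Theorem~5.1]{CDP}.

\begin{lemma}\label{L4}
The Koenigs function $h$ of a non-elliptic $\psi\in\Hol(\D)$ is injective on $V_\psi:=\{z:d_\psi(z)<\log2\}$.
\end{lemma}

\begin{proof}
Transfer $\psi$ to $\UH$ so that its Denjoy--Wolff point is $\infty$. By Wolff's Lemma, $q:=\psi-\id$ satisfies $\Im q\ge0$. Suppose that $\psi(a)=\psi(b)$ with $a\ne b$. Then $q(a)-q(b)=b-a$, so $q$ is a non-constant self-map of $\UH$. The Schwarz--Pick Lemma gives $\Im q(a)\Im q(b)\ge\Im a\Im b$. At one of the two points, say $a$, we therefore have $\Im\psi(a)\ge2\Im a$, and so $a\notin V_\psi$.

Thus $\psi$ is injective on $V_\psi$. Since $\psi(V_\psi)\subset V_\psi$ by the Schwarz--Pick Lemma, all iterates of $\psi$ are injective there. Finally, by (M1), $h(a)=h(b)$ implies $\psi^{\circ n}(a)=\psi^{\circ n}(b)$ for large $n$.
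\end{proof}

\begin{lemma}\label{L5}
If $g\in\Hol(\UH)$ satisfies $g(w+1)=g(w)+1$, then $g$ is injective on
$$
E:=\big\{w\in\UH:\ 2\pi\big(\Im g(w)-\Im w\big)<\sinh(2\pi\Im w)\big\}.
$$
\end{lemma}

\begin{proof}
Write $g(w)=w+F(e^{2\pi iw})$, with $F$ holomorphic in $\D\setminus\{0\}$. The function $f(\zeta):=\zeta e^{2\pi iF(\zeta)}$ satisfies $|f|<1$, so it extends holomorphically to $\D$. By the Argument Principle it has a simple zero at $0$. Hence $F$ extends to $\D$, and $\Im F\ge0$ by the Schwarz Lemma.

Suppose that $g(w_1)=g(w_2)$ with $w_1\ne w_2$. Put $\zeta_j:=e^{2\pi iw_j}$, $y_j:=\Im w_j$ and $v_j:=\Im F(\zeta_j)$. We may assume that $y_1\le y_2$. Since $y_1+v_1=y_2+v_2$, we have $v_2\le v_1$. Moreover, $F(\zeta_1)-F(\zeta_2)=w_2-w_1\ne0$, so $F$ is non-constant and maps $\D$ into $\UH$. By the Schwarz--Pick Lemma,
$$
\frac{|w_1-w_2|^2}{4v_1v_2}\le\frac{|\zeta_1-\zeta_2|^2}{(1-|\zeta_1|^2)(1-|\zeta_2|^2)}
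=\frac{|\sin\pi(w_1-w_2)|^2}{\sinh(2\pi y_1)\sinh(2\pi y_2)}.
$$
Now $|\sin u|=\big|u\int_0^1\cos(tu)\,dt\big|\le|u|e^{|\Im u|}$, and $\sinh(2\pi y_2)\ge e^{2\pi(y_2-y_1)}\sinh(2\pi y_1)$. So the right-hand side is at most $\pi^2|w_1-w_2|^2/\sinh^2(2\pi y_1)$. It follows that $\sinh^2(2\pi y_1)\le4\pi^2v_1v_2\le(2\pi v_1)^2$, that is, $w_1\notin E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
A fixed point of $\psi$ in $\D$ would be unique, and hence fixed by $\varphi$. So $\psi$ is non-elliptic. We work in the canonical model of $\psi$, with Koenigs function $h$. Let $a,b\in W$ and $\varphi(a)=\varphi(b)$. By Lemma~\ref{L4}, it suffices to show that $h(a)=h(b)$. If $S_\psi$ is a strip or $\C$, this follows from (M3).

In the remaining case we may assume that $S_\psi=\UH$, conjugating both maps by $z\mapsto\bar z$ if necessary. Let $g$ be given by (M2). Take $z\in W$ and put $w:=h(z)$, $y:=\Im w$. By the Schwarz--Pick Lemma,
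$$
\sinh\frac{d_\psi(z)}2\ge\sinh\frac{\rho_\UH(w,w+1)}2=\frac1{2y},\qquad
d_\varphi(z)\ge\rho_\UH(w,g(w))\ge\log\frac{\Im g(w)}{y}.
$$
The first inequality says that $x:=\pi/\sinh(d_\psi(z)/2)\le2\pi y$. Since $\sinh(x)/x$ is increasing, the second inequality and the definition of $W$ give
$$
\frac{\Im g(w)}y<1+\frac{\sinh x}x\le1+\frac{\sinh(2\pi y)}{2\pi y}.
$$
Thus $h(W)\subset E$. As $g(h(a))=g(h(b))$, Lemma~\ref{L5} yields $h(a)=h(b)$.

To prove sharpness, we work in $\UH$. Given $\delta>0$, define $y$ by $\sinh(\delta/2)=1/(2y)$ and consider
$$
\psi(w):=w+1,\qquad\varphi(w):=w-\frac{\sinh^2(\pi y)}{\pi}\cot(\pi w).
$$
Since $-\cot(\pi w)$ maps $\UH$ into $\UH$, these are commuting self-maps without fixed points. A direct computation gives $\varphi'(iy)=0$ and $\varphi(iy)=iy+i\sinh(2\pi y)/(2\pi)$. Therefore $d_\psi(iy)=\delta$ and $d_\varphi(iy)=\Lambda(\delta)$. Finally, $\varphi(w)=\psi(w)=w-1/w$ has no fixed point in $\UH$ and maps its critical point $i$ to $2i$, at distance $\log2$.
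\end{proof}

\section{Concluding remarks}\label{S6}

Denote by $\mathcal G(\Sg)$ the set of generators of the continuous one-parameter semigroups contained in $\Sg$. Section~\ref{S3} identifies it with the tangent cone of $\Sg$ at the identity.

\begin{corollary}
Let $M$ be a domain in a taut manifold and $\Sg\ni\id_M$ a closed subsemigroup of $\Hol(M)$. Then $\mathcal G(\Sg)$ consists of all limits \eqref{Eq:lim} with $\psi_n\in\Sg$, and it is a closed convex cone.
\end{corollary}

\begin{proof}
Such limits belong to $\mathcal G(\Sg)$ by Proposition~\ref{P} and Lemma~\ref{L2}. For the converse, take $\psi_n=\phi_{1/n}$. The set of limits is clearly a cone, and it is closed by a diagonal argument. If $G_1,G_2$ generate $(\phi^1_t),(\phi^2_t)\subset\Sg$, then $n(\phi^1_{1/n}\circ\phi^2_{1/n}-\id)\to G_1+G_2$.
\end{proof}

That $\mathcal G(\Sg)$ is a closed convex cone was known in the disc \cite[Section~3.1]{GHP} (see also \cite[Section~6]{CDG}), and for $\Sg=\Hol(M)$ with $M$ complete hyperbolic~\cite{AB}.

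\begin{remark}
The univalence assertions cannot be extended in the obvious ways. In the bidisc, the non-injective map $(z^2,w)$ commutes with all maps $(z,e^{it}w)$. Theorem~\ref{T3} has no analogue for elliptic maps, because for $n\ge2$ the commuting maps $z^{n+1}$ and $e^{2\pi i/n}z$ both fix the critical point $0$ of the former.
\end{remark}

Example~\ref{E1} shows that Theorem~\ref{T1} fails without some hyperbolicity assumption. We leave open whether it holds on every hyperbolic manifold. The ambient taut manifold was used only in Proposition~\ref{P}, and commutativity can replace it.

\begin{proposition}
If $\Sg$ is commutative, then Theorem~\ref{T1} holds on every hyperbolic manifold $M$.
\end{proposition}

\begin{proof}
Let $(\psi_n)\subset\Sg$ satisfy \eqref{Eq:lim}. We only have to show that $T\equiv+\infty$. By Lemma~\ref{L2}, each $\psi\in\Sg$ commutes with the local flow of $G$. So $\psi$ maps trajectories to trajectories, and $T\circ\psi\ge T$.

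Given $p\in M$, choose $\delta>0$ and a neighbourhood $V$ of $p$ on which $T>\delta$. Let $0\le t<T(p)$. By Lemma~\ref{L2} and Hurwitz's Theorem, $\phi_t(p)\in\psi_n^{\circ\lfloor t/\varepsilon_n\rfloor}(V)$ for large $n$. Hence $T(p)=t+T(\phi_t(p))>t+\delta$. As $t<T(p)$ is arbitrary, $T(p)=+\infty$.
\end{proof}

\end{document}
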